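\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[$\pi_1$ of very stable loci]{Fundamental groups of very stable loci in genus zero}
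\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the fundamental group of the moduli space of very stable rank two parabolic bundles on the projective line, for any number $n$ of marked points in any position. This group carries the monodromy of Hecke eigensheaves, and it was previously known for $n \le 5$. After multiplying by $\Z^n$, it has an explicit finite presentation governed by the combinatorics of the $n$-cube. We deduce a presentation of its graded Lie algebra, and show that the moduli space is never aspherical for $n\ge 6$. The proof uses a theorem of Shimada to reduce to a surface swept out by two Hecke modifications, on which the wobbly divisor cuts out a Clifford configuration that can be drawn in the real plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $t=(t_1,\dots,t_n)$ be a tuple of $n\ge4$ distinct points on the complex projective line. By a {\em parabolic bundle} we mean a rank two vector bundle $E$ on $\P^1$ together with a line $L_i\subset E_{t_i}$ for each $i$. A {\em Higgs field} is a map $\phi: E\to E\otimes K(t_1+\dots+t_n)$ whose residue at $t_i$ kills $L_i$ and has image in $L_i$. The bundle is {\em very stable} if it has no nonzero nilpotent Higgs field, and {\em wobbly} otherwise. The very stable bundles of degree zero form a smooth affine variety $U(t)$ of dimension $n-3$. Our main theorem determines its fundamental group.

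The answer is indexed by subsets of $[n]=\{1,\dots,n\}$. Call a subset even or odd according to its size, write $\oplus$ for symmetric difference, and order subsets by declaring $A<B$ when $\max(A\oplus B)\in B$. The {\em itinerary} of an even set $S$ is the list of the elements of $S$ in decreasing order, followed by the remaining elements of $[n]$ in increasing order. Take a generator $a_{S,r}$ for each even set $S$ and each $0\le r\le n$. If $T$ is odd and $i$ is the $r^{th}$ entry in the itinerary of $S=T\oplus\{i\}$, abbreviate
\[
a^-_{T,i}:=a_{S,r-1},\qquad a^+_{T,i}:=a_{S,r}.
\]
Let $G_n$ be the group with these generators and the following relations.
\begin{enumerate}[label=(R\arabic*)]
\item For every odd $T$ and every $i\in[n]$,
\[
a^-_{T,i}\,a^-_{T,i-1}\cdots a^-_{T,1}=a^+_{T,1}\,a^+_{T,2}\cdots a^+_{T,i},
\qquad
a^-_{T,n}\,a^-_{T,n-1}\cdots a^-_{T,i}=a^+_{T,i}\,a^+_{T,i+1}\cdots a^+_{T,n}.
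\]
\item For all odd $T\ne T'$ and all $i>j>\max(T\oplus T')$,
\[
[a^-_{T,i},a^-_{T',j}]=1\ \mbox{ if } T<T',\qquad [a^+_{T,i},a^+_{T',j}]=1\ \mbox{ if } T>T'.
\]
\item The product of the $a_{S,0}$, taken in decreasing order of $S$, is trivial.
\end{enumerate}
Finally, let $\cB$ consist of the $n$ sets $\{2,3\},\{1,2\},\{1,3\},\dots,\{1,n\}$. Define $\chi=(\chi_B)_{B\in\cB}:G_n\to\Z^n$ by setting $\chi_B(a_{S,r})$ equal to $1$ if $S=B$, to $-1$ if $S=\emptyset$, and to $0$ otherwise.

\begin{maintheorem}\label{theorem:main}
For every $n\ge4$ and every $t$, there are isomorphisms
\[
\pi_1(U(t))\cong\ker(\chi)\qquad\mbox{and}\qquad \pi_1(U(t))\times\Z^n\cong G_n.
\]
In particular, $\pi_1(U(t))$ does not depend on the positions of the marked points.
\end{maintheorem}

The orderings in the presentation come from a choice of basepoint. They disappear on passing to the rational Lie algebra $\gr_\Q$ associated to the lower central series, which has a presentation resembling the infinitesimal braid relations.

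\begin{maincor}\label{cor:lie}
The Lie algebra $\gr_\Q\pi_1(U(t))$ has generators $e_S$ of degree one, indexed by the even sets, and defining relations
\[
\sum_{S\ni i}e_S=\sum_{S\not\ni i}e_S=0,\qquad
\Big[e_{T\oplus\{i\}},\sum_{j=1}^n e_{T\oplus\{j\}}\Big]=0,\qquad
[e_S,e_{S'}]=0,
\]
for all $i\in[n]$, all odd $T$, and all even $S,S'$ with $|S\oplus S'|\ge4$.
\end{maincor}

Since the group is independent of $t$, subgroups that are visible only for special $t$ are present for all $t$. This has the following consequence.

\begin{maincor}\label{cor:abelian}
For $n\ge6$ and every $t$, the group $\pi_1(U(t))$ contains a free abelian group of rank at least $\max\{n-2,\ 2^n/(n^2+n)\}$. In particular, $U(t)$ is not aspherical.
\end{maincor}

\para{The program of Donagi-Pantev} Very stable bundles were introduced in Laumon's work on the global nilpotent cone \cite{laumon}. A sheaf on the moduli of bundles with nilpotent singular support, such as a Hecke eigensheaf, is locally constant over the very stable locus. Donagi and Pantev \cite{DPsurvey} proposed to construct eigensheaves as local systems on this locus by means of nonabelian Hodge theory. They carried this out for $\P^1$ with five marked points \cite{DP} and, with Simpson, for curves of genus two \cite{DPS}. These local systems are representations of the fundamental group of the complement of the wobbly divisor, which raises the problem of identifying that group; see \cite[Section 1.1]{BM}. Theorem \ref{theorem:main} solves the problem in rank two and genus zero. We do not treat curves of positive genus.

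\para{Previously known cases} For $n=4$, the space $U(t)$ is a sphere with four punctures. For $n=5$, it is the complement of the sixteen lines on a quartic del Pezzo surface \cite{DP}, and its fundamental group was recently computed by Bhattacharya-Matsubara \cite{BM}. Theirs is the work closest to ours. It applies to all smooth intersections of two quadrics, including the moduli space of odd degree bundles in genus two, and it realizes the group as a subgroup of finite index in an orbifold braid group. This rests on a Galois covering from the intersection of quadrics to a symmetric power of $\P^1$. We know of no such covering for parabolic bundles with $n\ge6$, and to our knowledge the group had not been computed for any $n\ge6$. For $n=5$, Corollary \ref{cor:lie} gives first Betti number $16-6=10$, in agreement with \cite{BM}.

\para{Shimada's theorem} Our main tool is a theorem of Shimada \cite{shimada}, which compares the fundamental group of a variety with that of the general fiber of a morphism. We use it in the form stated by Salter \cite[Theorem 2.1]{salter}. As in \cite{shimada} and \cite[Section 5]{salter}, we then move from a general fiber to a particular one by an equisingular deformation.

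\para{Overview of the argument} In Section \ref{S:locus}, we replace $U(t)$ by the complement $Y$ of $2^{n-1}-1$ determinantal hypersurfaces in $\C^{2n}$. Most of these have large degree, so a general plane section of $Y$ is hard to analyze. In Section \ref{S:hecke} we cut instead by a {\em Hecke surface}, a ruled surface parametrizing two successive modifications of a fixed bundle at an unmarked point. On it, the wobbly divisor becomes a union of $2^{n-1}$ sections of the ruling. We show that a general Hecke surface has the same fundamental group as $Y$ once these sections are removed.

In Section \ref{S:real}, we show that the singularities of this union are the same for every $t$. There is one point of multiplicity $n$ for each odd set, and all other singularities are nodes. We then find a bundle for which the sections are translates of the cubic $q=x^3$ and all of their intersections are real. The presentation of $G_n$ is read off from this picture. The proofs of Theorem \ref{theorem:main} and its corollaries are completed in Section \ref{S:proof}.

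\para{Related work} Several ingredients are classical. The rulings of a Hecke surface are the Hecke curves of Narasimhan-Ramanan \cite{NR}. The incidence pattern of the sections, with curves and points indexed by the even and odd vertices of a cube, is that of the chains of Clifford and Cox; see \cite{coxeter}. Our formula for the cubics is the second Adler-Moser polynomial \cite{AM}, with its variables shifted by power sums. Determinants of the kind defining $Y$ appear in the work of Castravet-Tevelev on Cox rings \cite{CT}. Finally, Moulton \cite{moulton} studied the analogous fundamental groups of spaces of points in linearly general position.

\subsection{Notation and conventions} The letters $S,S'$ always denote even subsets of $[n]$, and $T,T'$ odd ones. We write $T\oplus i$ for $T\oplus\{i\}$. Two even sets are {\em adjacent} if $|S\oplus S'|=2$ and {\em distant} if $|S\oplus S'|\ge4$. A rank two bundle of even degree on $\P^1$ is {\em balanced} if it is isomorphic to $\cO(d)^2$ for some $d$.

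We choose the coordinate $z$ on $\P^1$ so that every $t_i$ lies in $\C^*$. Set $V=(\C^2)^n$. A $2\times2$ matrix $g(z)$ of polynomials acts on $V$ by $(gv)_i=g(t_i)v_i$. Codimensions are complex, paths are composed from left to right, and meridians are positively oriented.

\section{Two theorems of Zariski-van Kampen type}\label{S:tools}

This section records the two results that we use to compute fundamental groups.

\subsection{General fibers} Let $f:X\to B$ be a dominant morphism of smooth varieties with connected general fiber. Choose a proper closed subset $\Sigma\subset B$ outside of which $f$ is a $C^\infty$ fiber bundle, set $X^\circ=f^{-1}(B\setminus\Sigma)$, and take a basepoint on a fiber $F\subset X^\circ$. Transporting the pointed fiber along a loop $\gamma$ in $X^\circ$ defines an action $h\mapsto h^\gamma$ of $\pi_1(X^\circ)$ on $\pi_1(F)$. Let $\Gamma$ be the kernel of $\pi_1(X^\circ)\to\pi_1(X)$.

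\begin{theorem}[{\cite[Corollary 1.1]{shimada}; cf.\ \cite[Theorem 2.1]{salter}}]\label{theorem:shimada}
Assume that the critical locus of $f$ has codimension at least two in $X$, that the fibers of $f$ are nonempty and irreducible outside a closed subset of $B$ of codimension at least two, and that $\pi_2(B)=0$. Then the sequence
\[
1\to\pi_1(F)\big/\langle h^{-1}h^\gamma\mid h\in\pi_1(F),\ \gamma\in\Gamma\rangle\to\pi_1(X)\to\pi_1(B)\to1
\]
is exact.
\end{theorem}

\subsection{Real graphs} Consider finitely many distinct polynomials $f_j\in\R[x]$ whose pairwise differences have only real, simple roots. Let $M\subset\C^2$ be the complement of the graphs $q=f_j(x)$. The region where $\operatorname{Im}q>\max_j\operatorname{Im}f_j(x)$ is contractible, and we use it as a basepoint.

The intersection points divide the real graphs into arcs. Each arc has a meridian, which descends vertically from the base region within the fiber over a real $x$, circles the point of the arc, and returns. For consecutive punctures in such a fiber, the product of the meridians in order of increasing $q$ is a loop enclosing those punctures. The following is the analogue for graphs of Randell's presentation for real line arrangements \cite{randell}.

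\begin{lemma}\label{lemma:graphs}
The group $\pi_1(M)$ is generated by the meridians of the arcs, with the following defining relations. At an intersection point of $r$ graphs, number them by increasing slope, and let $m_i^-$ and $m_i^+$ be the meridians of the $i^{th}$ graph to the left and to the right of the point. Then
\[
m_i^-\cdots m_1^-=m_1^+\cdots m_i^+\qquad\mbox{and}\qquad m_r^-\cdots m_i^-=m_i^+\cdots m_r^+\qquad(1\le i\le r).
\]
For $r=2$, these say that both meridians are unchanged and that they commute.
\end{lemma}

\begin{proof}
The polynomial $\prod_j(q-f_j(x))$ is monic in $q$. By the classical Zariski-van Kampen theorem, $\pi_1(M)$ is therefore the quotient of the fundamental group of a vertical fiber by the braid monodromy relations. All singular values of $x$ are real. Thus we may take one fiber group for each interval between singular values, and identify consecutive groups by transport along both the upper and the lower semicircle around the value $x_0$ separating them.

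Near an intersection point $(x_0,q_0)$, the $r$ punctures are approximately $q_0+c_i(x-x_0)$, where $c_1<\dots<c_r$ are the slopes. Along the upper semicircle, the punctures $i,\dots,r$ pass between the base region and the punctures $1,\dots,i-1$. The loop enclosing the former is thus carried to the loop enclosing them on the other side. This is the second family of relations, and it determines the transport of these $r$ meridians. The lower semicircle gives the first family in the same way. The meridians of punctures not involved in a collision are unchanged.
\end{proof}

\section{The very stable locus as a hypersurface complement}\label{S:locus}

The aim of this section is Proposition \ref{prop:product}, which trades $U(t)$ for an open subset of $V$.

Let $E$ be a parabolic bundle of degree zero. Its {\em Hecke modification} along $S$ is
\[
E_S:=\ker\Big(E\to\bigoplus_{i\in S}E_{t_i}/L_i\Big),
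\]
a bundle of degree $-|S|$. It is again parabolic, the line at $t_i$ for $i\in S$ being the kernel of $(E_S)_{t_i}\to E_{t_i}$. Modifying twice at $t_i$ returns $E(-t_i)$ with its original line. Hence
\begin{equation}\label{eq:hecke}
(E_S)_{S'}\cong E_{S\oplus S'}\otimes(\mbox{a line bundle}).
\end{equation}

\begin{lemma}\label{lemma:balanced}
$E$ is very stable if and only if $E_S$ is balanced for every even $S$.
\end{lemma}

\begin{proof}
For a line subbundle $J\subset E$, let $R=\{i\mid J_{t_i}=L_i\}$. A nilpotent Higgs field with kernel $J$ factors through a map $E/J\to J\otimes K(\sum t_i)$, and the condition on residues says exactly that its poles lie in $R$. It is thus a section of a line bundle of degree $2\deg J-2+|R|$. So $E$ is wobbly if and only if $2\deg J+|R|\ge2$ for some $J$.

Given such a $J$, choose an even $S\subset R$ with $|S|\ge|R|-1$. Then $J\subset E_S$ and $2\deg J+|S|>0$, so $E_S$ is unbalanced. Conversely, an unbalanced $E_S$ contains a line bundle $J_0$ with $2\deg J_0+|S|\ge2$. Let $J$ be its saturation in $E$. For each $i\in S$, either $J_0\to E$ vanishes at $t_i$, or $i\in R$. Therefore $2\deg J+|R|\ge2\deg J_0+|S|\ge2$.
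\end{proof}

By \eqref{eq:hecke} and Lemma \ref{lemma:balanced}, the construction $E\mapsto E_S\otimes\cO(|S|/2)$ defines an involution $h_S$ of $U(t)$. It can be performed in families, so it is algebraic, and remains so as $t$ varies.

Taking $S=\emptyset$ shows that a very stable bundle is trivial. We may therefore write $E=\cO^2$ and $L_i=\C v_i$ with $v\in V$. For $|S|=2k>0$, let $\tau_S(v)$ be the determinant of the $2k\times2k$ matrix with columns
\[
(v_i,\ t_iv_i,\ \dots,\ t_i^{k-1}v_i),\qquad i\in S,
\]
and set $\tau_\emptyset=1$. The bundle $E_S$ is unbalanced if and only if $H^0(E_S(k-1))\neq0$. This means that some nonzero $\psi\in\C[z]^2$ of degree less than $k$ satisfies $\det(\psi(t_i),v_i)=0$ for all $i\in S$, which is the condition $\tau_S(v)=0$.

The polynomial $\tau_S$ is $\SL_2$-invariant and is linear in each $v_i$ with $i\in S$. It is nonzero: if $s_i^2=t_i$ and $v_i=(1,s_i)$, then it is the Vandermonde determinant of the $s_i$, $i \in S$. Define
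\[
Y=Y(t):=\{v\in V\mid\tau_S(v)\ne0\mbox{ for all even }S\},
\]
so that $U(t)=Y/(\SL_2\times(\C^*)^n)$. Since $\tau_{\{i,j\}}=\pm\det(v_i,v_j)$, the lines $L_i$ are distinct. Normalizing the first three exhibits $U(t)$ as the complement of a hypersurface in $\C^{n-3}$.

\begin{proposition}\label{prop:product}
The quotient map and the winding numbers of the functions $\tau_B$, $B\in\cB$, induce an isomorphism $\pi_1(Y)\cong\pi_1(U(t))\times\Z^n$.
\end{proposition}

\begin{proof}
The map $Y\to Y/\SL_2$ is a trivial principal bundle, with a slice given by $v_1=(1,0)$ and $v_2\in\C\cdot(0,1)$. It is therefore an isomorphism on $\pi_1$. An element of $\SL_2$ preserving three distinct lines is $\pm1$, so the torus $(\C^*)^n/\{\pm1\}$ acts freely on $Y/\SL_2$, with quotient $U(t)$. The $\tau_B$ transform by characters that form a basis for the character group of this torus. They thus give an isomorphism $Y/\SL_2\cong U(t)\times(\C^*)^n$.
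\end{proof}

\section{Hecke surfaces}\label{S:hecke}

Here we construct Hecke surfaces and prove Proposition \ref{prop:lefschetz}, which says that a general one computes $\pi_1(Y)$.

\subsection{The construction} Let $\bF$ be the space of pairs $(E',E'')$ of bundles that agree with $E=\cO^2$ away from $\infty$ and satisfy $E\supset E'\subset E''$, each inclusion having colength one. Explicitly, choose $\ell,\ell'\in\C^2$ with $\det(\ell',\ell)=1$, and $[\lambda:\mu]\in\P^1$. Near $\infty$, set
\[
E'=\langle z^{-1}\ell',\ \ell\rangle,\qquad E''=E'+\langle\mu\ell'-\lambda z\ell\rangle.
\]
This describes $\bF$ as a $\P^1$-bundle over the line of points $[\ell]$. It has disjoint sections
\[
Z=\{\lambda=0\}\qquad\mbox{and}\qquad C_\emptyset=\{\mu=0\},
\]
along which $E''=E$ and $E''\cong\cO(-1)\oplus\cO(1)$, respectively. The complement $\cN=\bF\setminus C_\emptyset$ is a line bundle over $\P^1$, and so is simply connected.

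Let $N_\ell\in\fsl_2$ be the nilpotent map $\xi\mapsto\det(\xi,\ell)\ell$. For $p=(\ell,[\lambda:1])\in\cN$, the matrix
\[
g_p=I+\lambda zN_\ell\in\SL_2(\C[z])
\]
depends only on $p$. It sends $\ell'-\lambda z\ell$ to $\ell'$ and fixes $\ell$, so it is an isomorphism $E''\to\cO^2$. If $E$ has the parabolic structure given by $v$, then the induced structure on $E''$ is therefore given by $g_pv$. For fixed $\ell$, the $g_p$ form a one-parameter group acting on $V$, which we call the {\em $\ell$-flow}. Let $\sigma_S(v,\ell)$ be the derivative of $\tau_S$ along the $\ell$-flow. It is an $\SL_2$-invariant polynomial in $(v,\ell)$, and a quadratic form in $\ell$.

\begin{lemma}\label{lemma:linear}
For $p \in \cN$ we have $\tau_S(g_pv)=\tau_S(v)+\lambda\sigma_S(v,\ell)$. Moreover, if all $v_i$ are nonzero, then the locus in $\bF$ where $E''_S$ is unbalanced is
\[
C_S(v):=\{\mu\,\tau_S(v)+\lambda\,\sigma_S(v,\ell)=0\}.
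\]
\end{lemma}

\begin{proof}
The case $S=\emptyset$ was noted above, so let $|S|=2k>0$. By invariance we may take $\ell'=(1,0)$ and $\ell=(0,1)$. Write $v_i=(\alpha_i,\beta_i)$, so that the rows of $\tau_S$ are $(t_i^j\alpha_i)_{i}$ and $(t_i^j\beta_i)_{i}$ for $0\le j<k$. The flow adds $\lambda t_i\alpha_i$ to $\beta_i$. In every row but the last, this is undone by a row operation. The first claim follows, and shows that
\begin{equation}\label{eq:sigma}
\sigma_S\mbox{ is obtained from }\tau_S\mbox{ by replacing the row }(t_i^{k-1}\beta_i)_i\mbox{ with }(t_i^k\alpha_i)_i.
\end{equation}
The space $H^0(E''(k-1))$ has a basis consisting of $z^j\ell'$ for $j\le k-2$, of $z^j\ell$ for $j\le k-1$, and of $\mu z^{k-1}\ell'-\lambda z^k\ell$. In this basis, the conditions $\det(\psi(t_i),v_i)=0$ for $i \in S$ have determinant $\pm(\mu\tau_S+\lambda\sigma_S)$. This gives the second claim.
\end{proof}

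We define $C_S(v)$ by the same equation for every $v\in V$, and set
\[
X_v:=\bF\setminus\bigcup_SC_S(v)=\{p\in\cN\mid g_pv\in Y\}.
\]
For $v\in Y$, each $C_S(v)$ is a section of the ruling disjoint from $Z$. The sections $C_S(v)$ and $C_{S'}(v)$ meet over the roots of the binary quadratic form
\[
\Delta_{S,S'}(v,\ell):=\tau_S(v)\sigma_{S'}(v,\ell)-\tau_{S'}(v)\sigma_S(v,\ell),
\]
and they do so transversely exactly over the simple roots. For arbitrary $v$, if $\Delta_{S,S'}(v,\ell)\ne0$ for all $S \ne S'$, then the $C_S(v)$ meet the ruling over $[\ell]$ in $2^{n-1}$ distinct points. We then call $\ell$ {\em regular} for $v$.

\subsection{A codimension bound} To apply Theorem \ref{theorem:shimada}, we need regular rulings to exist away from codimension two.

\begin{lemma}\label{lemma:flows}
Let $D\subsetneq V$ be an irreducible closed subvariety that is preserved by the $\ell$-flow for infinitely many $[\ell]$. Then $D\subset\{v_i=0\}$ for some $i$. In particular, $D$ is not a hypersurface.
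\end{lemma}

\begin{proof}
The vector fields on $V$ tangent to $D$ form a Lie algebra. Three pairwise nonproportional $N_\ell$ span $\fsl_2$, so this algebra contains $z\cdot\fsl_2$. Taking brackets, it contains $z^m\cdot\fsl_2$ for all $m\ge1$. As the $t_i$ are distinct and nonzero, it contains all of $\fsl_2^{\,n}$. These fields span the tangent space to $V$ at any point where no $v_i$ vanishes.
\end{proof}

\begin{lemma}\label{lemma:codim}
The set $\Xi\subset V$ of points admitting no regular $\ell$ is closed of codimension at least two.
\end{lemma}

\begin{proof}
The set $\Xi$ is the union over $S\ne S'$ of the closed sets $\{v\mid\Delta_{S,S'}(v,\cdot)\equiv0\}$. Fix $S\neq S'$. By Lemma \ref{lemma:linear}, the $\ell$-flow sends $(\tau_S,\sigma_S)$ to $(\tau_S+\lambda\sigma_S,\sigma_S)$. It therefore preserves the polynomial $\Delta_{S,S'}(\cdot,\ell)$.

This polynomial is nonzero. Otherwise it would vanish for every $\ell$ by $\SL_2$-invariance, and the nonconstant function $\tau_{S'}/\tau_S$ would be preserved by every flow. A component of a general level set would then contradict Lemma \ref{lemma:flows}.

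Now suppose that $\Delta_{S,S'}(v,\cdot)\equiv0$ along an irreducible hypersurface $D$. For each $\ell$, the hypersurface $D$ is a component of the zero set of $\Delta_{S,S'}(\cdot,\ell)$, and hence is preserved by the $\ell$-flow. This again contradicts Lemma \ref{lemma:flows}.
\end{proof}

\subsection{A Lefschetz theorem}

\begin{proposition}\label{prop:lefschetz}
Fix any $t$. For $v$ in a nonempty Zariski open subset of $Y$, the map $p\mapsto g_pv$ induces an isomorphism $\pi_1(X_v)\cong\pi_1(Y)$.
\end{proposition}

\begin{proof}
Let
\[
X=\{(v,p)\in V\times\cN\mid g_pv\in Y\}.
\]
The map $(v,p)\mapsto(g_pv,p)$ is an isomorphism $X\cong Y\times\cN$, so $(v,p)\mapsto g_pv$ induces $\pi_1(X)\cong\pi_1(Y)$. The projection $f:X\to V$ has no critical points. Its fiber $X_v$ is open in $\cN$, and is nonempty for $v\notin\Xi$. By Lemma \ref{lemma:codim}, Theorem \ref{theorem:shimada} applies to $f$. We take $\Sigma$ to contain $\Xi$ and $V\setminus Y$. Since $V$ is contractible, it remains to show that $\Gamma$ acts trivially on $\pi_1(X_v)$ for $v \notin \Sigma$.

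Let $v\notin\Sigma$, let $\ell$ be regular for $v$, and let $F_{v,\ell}\subset X_v$ be the punctured ruling over $[\ell]$. We claim that $\pi_1(F_{v,\ell})\to\pi_1(X_v)$ is surjective. The union of the regular punctured rulings is Zariski open in $X_v$, so its fundamental group surjects onto $\pi_1(X_v)$. This union is a fiber bundle with a section contained in $Z$. Its fundamental group is thus generated by $\pi_1(F_{v,\ell})$ and by loops in $Z$. The latter are trivial in $X_v$, which contains the whole sphere $Z$. This proves the claim.

The group $\Gamma$ is normally generated by meridians of the irreducible divisors $f^{-1}(D)$, where $D$ runs over the components of $\Sigma$ of codimension one. Choose a general point $v_0\in D$. It lies outside $\Xi$ by Lemma \ref{lemma:codim}, so we may fix a regular $\ell$ for $v_0$ and a point $p\in F_{v_0,\ell}$. Let $\mathbb D\subset V$ be a disk transverse to $D$ at $v_0$. If $\mathbb D$ is small enough, then $\ell$ is regular for every $v\in\mathbb D$, and $p\in F_{v,\ell}$.

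The loop $\gamma=\partial\mathbb D\times\{p\}$ is a meridian of $f^{-1}(D)$. The pointed curves $(F_{v,\ell},p)$ form a fiber bundle over the entire disk, so transport along $\gamma$ is the identity on $\pi_1(F_{v,\ell},p)$. By the claim, it is also the identity on $\pi_1(X_v,p)$. The kernel of the action is normal, so it contains $\Gamma$.
\end{proof}

\section{Specializing to a real configuration}\label{S:real}

The main result of this section is Proposition \ref{prop:presentation}, which identifies $\pi_1(X_v)$ with $G_n$. We first show that the general $X_v$ has the same topology for all $t$. This leaves us free to choose $t$ and $v$ conveniently.

\subsection{The singularities of a general configuration}

\begin{proposition}\label{prop:equisingular}
There is a Zariski open set $\Omega$ of pairs $(t,v)$ with $v\in Y(t)$, meeting $\{t\}\times Y(t)$ for every $t$, on which the curves $C_S=C_S(v)$ have the following properties.
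\begin{enumerate}
\item Any two of them meet transversely, in two points.
\item For each odd $T$, there is a unique point $P_T$ lying on the $n$ curves $C_{T\oplus i}$, and it lies on no other curve.
\item No point other than the $P_T$ lies on three curves.
\end{enumerate}
The pairs $(\bF,\bigcup_SC_S(v))$ form a topologically locally trivial family over the connected space $\Omega$.
\end{proposition}

\begin{proof}
We begin with the points on $C_\emptyset$. The curve $C_S$ meets $C_\emptyset$ over the roots of $\Delta_{\emptyset,S}=\sigma_S$. By \eqref{eq:sigma} and invariance,
\[
\sigma_{\{i,j\}}(v,\ell)=\pm(t_i-t_j)\det(v_i,\ell)\det(v_j,\ell).
\]
So the point of $C_\emptyset$ over $[\ell]=[v_i]$ lies on all $n$ of the curves $C_{\{i\}\oplus j}$, $j\in[n]$.

We claim that $\sigma_S$ is irreducible when $|S|=2k\ge4$. For $\ell=(0,1)$, the Laplace expansion of \eqref{eq:sigma} reads
\[
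\sigma_S=\sum_{A\subset S,\ |A|=k-1}c_A\prod_{i\in A}\beta_i\prod_{i\in S\setminus A}\alpha_i.
\]
Up to sign, each $c_A$ is a product of two Vandermonde determinants in the $t_i$, so it is nonzero. Since $\sigma_S$ is linear in each $v_i$, a nontrivial factorization would partition $S$ into nonempty sets $A_1$ and $A_2$, one for the variables of each factor. Both factors would be homogeneous in the $\beta_i$. Then $|A\cap A_1|$ would be independent of $A$, which is false because $0<k-1<2k$. By invariance, $\sigma_S(\cdot,\ell)$ is nonzero and irreducible for every $\ell\ne0$. Hence $\sigma_S$ is irreducible in $\C[v,\ell]$.

It follows that the polynomial
\[
\prod_{i=1}^n\det(v_i,\ell)\cdot\prod_{|S|\ge4}\sigma_S(v,\ell)
\]
is squarefree, since its factors are irreducible and involve different sets of variables. Let $(*)$ be the condition on $(t,v)$ that this binary form in $\ell$ have distinct roots. It is Zariski open in $(t,v)$, and for each $t$ it defines a nonempty open subset of $U(t)$. When $(*)$ holds, every other curve is transverse to $C_\emptyset$. Exactly the $n$ curves above pass through the point of $C_\emptyset$ over $[v_i]$, and every other point of $C_\emptyset$ lies on at most one further curve.

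We transfer this to the other curves by symmetry. The involution $h_S$ is represented by $\tilde E=E_S\otimes\cO(\frac{|S|}2t_1)$, which coincides with $E$ near $\infty$. The Hecke surfaces of $E$ and $\tilde E$ are therefore identified. By \eqref{eq:hecke} and Lemma \ref{lemma:linear}, the identification carries the curve $C_{S'}$ for $\tilde E$ to the curve $C_{S\oplus S'}$ for $E$. Let $\Omega$ be the set of $(t,v)$ such that $h_S(E)$ satisfies $(*)$ for every $S$. Since $U(t)$ is irreducible, $\Omega$ meets $\{t\}\times Y(t)$. Properties (1)--(3) follow by inspecting each $C_S$ in turn.

The set $\Omega$ is Zariski open in $\C^n\times V$, so it is connected. The points $P_T$ are disjoint holomorphic sections of $\Omega\times\bF\to\Omega$. After blowing them up, the proper transforms of the $C_S$ and the exceptional divisors have relative normal crossings. Local triviality follows from Thom's isotopy lemma.
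\end{proof}

\subsection{Translates of a cubic} Take $\ell=(1,x)$, and set $q=x^3+3\mu/\lambda$. These are coordinates on the complement in $\bF$ of $Z$ and of the ruling $x=\infty$. For $v\in Y$, the curve $C_S(v)$ is the graph
\begin{equation}\label{eq:graph}
q=x^3-3\,\sigma_S(v,(1,x))/\tau_S(v).
\end{equation}
Suppose that $t_i=s_i^2$, and let $v^0\in Y$ be given by $v^0_i=(1,s_i)$. For $A\subset[n]$, define
\[
u_A=\sum_{i\in A}s_i,\qquad w_A=\sum_{i\in A}s_i^3.
\]

\begin{lemma}\label{lemma:cubic}
The curve $C_S(v^0)$ is the graph of $f_S(x):=(x-u_S)^3+w_S$.
\end{lemma}

\begin{proof}
This is clear for $S=\emptyset$, so let $|S|=2k>0$. The rows of $\tau_S(v^0)$ are $(s_i^m)_{i}$ for $0\le m<2k$; write them as $s^m$. The derivative of $(1,s)$ along the flow is $s^2(x-s)(1,x)$. Differentiate the determinant one row at a time. The derivative of any row other than the last two is a combination of later rows, so it contributes nothing. The last two rows $s^{2k-2}$ and $s^{2k-1}$ have derivatives
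\[
xs^{2k}-s^{2k+1}\qquad\mbox{and}\qquad x^2s^{2k}-xs^{2k+1}.
\]
Let $\mathsf s_\nu$ denote the Schur polynomials in the $s_i$, $i\in S$. By the bialternant formula,
\[
\frac{\sigma_S}{\tau_S}=\big(-x\,\mathsf s_{(1,1)}+\mathsf s_{(2,1)}\big)+\big(x^2\,\mathsf s_{(1)}-x\,\mathsf s_{(2)}\big)=x^2u_S-xu_S^2+\frac{u_S^3-w_S}{3}.
\]
Substituting into \eqref{eq:graph} gives the result.
\end{proof}

For the rest of the section, take $s_i=\rho^i$, where $\rho$ is a real number that is large in terms of $n$. Then $A<B$ if and only if $u_A<u_B$. In particular, $f_S-f_{S'}$ has degree exactly two for $S\neq S'$.

\begin{lemma}\label{lemma:picture}
The graphs of the $f_S$ meet only at real points, and transversely. Their intersections are as follows.
\begin{enumerate}
\item The point $P_T^0=(u_T,w_T)$ lies on each $C_{T\oplus i}$, and the slope of $C_{T \oplus i}$ there increases with $i$.
\item From left to right, the points $P^0_{S\oplus i}$ occur on $C_S$ in the order of the itinerary of $S$. They divide its real locus into $n+1$ open edges.
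\item Let $T\ne T'$ and $i>j>\max(T\oplus T')$. If $T<T'$, then the edge of $C_{T\oplus i}$ immediately to the left of $P^0_T$ crosses the edge of $C_{T'\oplus j}$ immediately to the left of $P^0_{T'}$. If $T>T'$, the same holds for the edges to the right.
\end{enumerate}
Curves with adjacent labels meet only as in (1), and curves with distant labels meet only as in (3).
\end{lemma}

\begin{proof}
For any $h$, we have
\begin{equation}\label{eq:taylor}
f_{T\oplus i}(u_T+h)=w_T+3s_i^2h\pm3s_ih^2+h^3,
\end{equation}
which gives (1). The abscissa of $P^0_{S\oplus i}$ is $u_S-s_i$ for $i\in S$ and $u_S+s_i$ for $i\notin S$, which gives (2). Note that this abscissa differs by at least $s_i/2$ from those of the other $n-1$ points in (2).

For (3), let $m=\max(T\oplus T')$ and $d=u_{T'}-u_T$. Then $|d|=s_m(1+O(\rho^{-1}))$ and $w_T-w_{T'}=O(s_m^3)$. Put $\delta=f_{T\oplus i}-f_{T'\oplus j}$. Since $s_i\ge\rho s_j\ge\rho^2s_m$, formula \eqref{eq:taylor} yields
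\[
\delta(u_T)=3s_j^2d\,(1+O(\rho^{-1})),\qquad \delta(u_T-d)=-3s_i^2d\,(1+O(\rho^{-1})).
\]
So $\delta$ has a root strictly between $u_T$ and $u_T-d$. This root is to the left of both $u_T$ and $u_{T'}$ when $d>0$, and to the right of both when $d<0$. Its distance from each is less than $3s_m<s_j/4$. The crossing therefore lies on the stated edges.

It remains to see that we have found two distinct roots of each quadratic polynomial $f_S-f_{S'}$. If $S\oplus S'=\{i,j\}$, they are $u_{S\oplus i}$ and $u_{S\oplus j}$. If $S$ and $S'$ are distant, let $i>j$ be the two largest elements of $S\oplus S'$. This pair of curves occurs in (3) exactly twice, for
\[
(T,T')=(S\oplus i,\,S'\oplus j)\qquad\mbox{and}\qquad(T,T')=(S'\oplus i,\,S\oplus j).
\]
The first root is within $s_j/4$ of $u_{S\oplus i}$ and the second is within $s_j/4$ of $u_{S\oplus j}$, so they are distinct.
\end{proof}

\begin{proposition}\label{prop:presentation}
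For every $(t,v)\in\Omega$, there is an isomorphism $G_n\cong\pi_1(X_v)$ taking each $a_{S,r}$ to a meridian of $C_S(v)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:equisingular}, it is enough to treat one point of $\Omega$. Take $t_i=\rho^{2i}$. Every real neighborhood of $v^0$ is Zariski dense in $V$, so there are real $v$ arbitrarily close to $v^0$ with $(t,v)\in\Omega$.

For such $v$, the curves \eqref{eq:graph} are graphs of real polynomials close to the $f_S$. Their differences are still quadratic with real simple roots. The point $P_T$ is close to $P^0_T$, since the latter is the only point common to all the $C_{T\oplus i}(v^0)$. Hence (1)--(3) of Lemma \ref{lemma:picture} continue to hold with $P_T$ in place of $P^0_T$. By Proposition \ref{prop:equisingular}, no further curve passes through $P_T$, and each crossing in (3) is a node of the union.

Apply Lemma \ref{lemma:graphs} to the complement $M\subset\C^2$ of these graphs. Meridians are unchanged at nodes, so there is one generator for each edge. Let $a_{S,0},\dots,a_{S,n}$ be the generators for the edges of $C_S$, from left to right. The two edges of $C_{T\oplus i}$ that end at $P_T$ then correspond to $a^-_{T,i}$ and $a^+_{T,i}$. The relations at the $P_T$ are (R1), and those at the nodes are (R2).

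Finally, $M$ is the complement in $X_v$ of $Z$ and of the ruling $x=\infty$, so $\pi_1(X_v)$ is obtained by killing their meridians. A meridian of $Z$ is inverse to a large loop in a vertical fiber. For $x\ll0$ we have $f_S(x)-x^3=-3u_Sx^2+O(x)$, and the perturbation preserves the order of these leading coefficients. Increasing $q$ thus corresponds to decreasing $S$, and the resulting relation is (R3). A meridian of the ruling can be chosen inside $Z\setminus\{x=\infty\}\cong\C$, so it imposes no further relation.
\end{proof}

\section{Proof of Theorem \ref{theorem:main} and its corollaries}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Fix $t$. By Proposition \ref{prop:equisingular}, we may choose $v$ in the open set of Proposition \ref{prop:lefschetz} with $(t,v)\in\Omega$. Propositions \ref{prop:presentation}, \ref{prop:lefschetz} and \ref{prop:product} give
\[
G_n\cong\pi_1(X_v)\cong\pi_1(Y)\cong\pi_1(U(t))\times\Z^n.
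\]
The projection to $\Z^n$ records the winding numbers of the $\tau_B$. By Lemma \ref{lemma:linear}, the function $p\mapsto\tau_B(g_pv)$ has divisor $C_B-C_\emptyset$ on $\bF$. The projection is therefore $\chi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lie}]
Kohno's theorem \cite{kohno} states that if $W$ is the complement of a hypersurface in projective space, then $\gr_\Q\pi_1(W)$ is the free Lie algebra on $H_1(W;\Q)$ modulo the ideal generated by the image of $H_2(W;\Q)\to\wedge^2H_1(W;\Q)$. This applies to $W=Y$. Suppose $\pi_1(W)$ has a presentation whose relators all lie in the commutator subgroup of the free group. By Hopf's formula, the image is then spanned by the classes of the relators in $\wedge^2H_1(W;\Q)$.

We bring the presentation of $G_n$ into this form. The first family in (R1) expresses each $a^+_{T,i}$ as a conjugate of $a^-_{T,i}$ by a word in the $a^-_{T,j}$. Given this, the second family says that $a^-_{T,n}\cdots a^-_{T,1}$ commutes with every $a^-_{T,i}$. Taking the sets $T$ in increasing order, we eliminate all generators except the $a_{S,0}$. We eliminate one more using (R3). The remaining relators are commutators, and their classes are the two families of brackets in the statement. Thus $\gr_\Q G_n$ is defined by these brackets and by $\sum_Se_S=0$.

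To pass to $\pi_1(U(t))$, we divide by the direct factor $\Z^n$. Rationally, it is spanned by the $n$ loops that rescale a single $v_i$. Along the $i^{th}$ loop, $\tau_S$ has winding number $1$ if $i\in S$ and $0$ otherwise. The class of this loop is therefore $\sum_{S\ni i}e_S$.
\end{proof}

Corollary \ref{cor:abelian} needs a source of commuting meridians. We use the theorem of L\^e-Saito \cite{LS}: if a germ of a hypersurface in $\C^N$ has normal crossings outside a subset of codimension at least three in $\C^N$, then the local fundamental group of its complement is abelian.

\begin{lemma}\label{lemma:commute}
Let $n\ge5$, and let $v^*\in V$ have all components nonzero. Suppose that the members of $\cS=\{S\mid\tau_S(v^*)=0\}$ are pairwise distant. Then $\pi_1(U(t))$ contains a free abelian group of rank $|\cS|$.
\end{lemma}

\begin{proof}
Let $R\subset V$ be the closed set of points at which some of the $\tau_S$, $S\in\cS$, vanish and have linearly dependent differentials. If $(t,v)\in\Omega$, then the curves $C_S(v)$ with $S\in\cS$ meet only in nodes. So $g_pv\notin R$ for all $p\in\cN$.

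Let $Q$ be a component of $R$ through $v^*$, and let $D$ be the closure of $\{g_p^{-1}v\mid v\in Q,\ p\in\cN\}$. It is irreducible, and $D\ne V$ by the previous paragraph. Suppose that $Q$ has codimension at most two. Then $\dim D\le\dim Q+1$. For each $\ell$, the closure of the orbit of $Q$ under the $\ell$-flow is irreducible and lies between $Q$ and $D$, so it equals one of them. One of $Q$ and $D$ is thus preserved by infinitely many flows. As both contain $v^*$, this contradicts Lemma \ref{lemma:flows}.

Hence $R$ has codimension at least three at $v^*$. By the theorem of L\^e-Saito, the hypersurfaces $\{\tau_S=0\}$ for $S\in\cS$ have pairwise commuting meridians. It remains to see that their classes $e_S$ are independent in $H_1(U(t);\Q)$.

By Corollary \ref{cor:lie}, a relation among them is a function $\varphi$ on even sets that is supported on $\cS$ and has the form $\varphi(S)=c_0+\sum_{i\in S}c_i$. Suppose $\varphi(S)\ne0$, and write $\varphi(S\oplus A)=\varphi(S)+\sum_{i\in A}d_i$. Since $\varphi$ vanishes on all sets adjacent to $S$, every $d_i$ equals $-\varphi(S)/2$. Then $\varphi(S\oplus A)\ne0$ whenever $|A|=4$. For $n\ge5$ two such sets are adjacent, a contradiction.
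\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
By Theorem \ref{theorem:main}, the group $\Pi_n=\pi_1(U(t))$ depends only on $n$, so we may choose $t$ separately in each step.

\para{The exponential bound} Take $s_i=i$, $t_i=i^2$ and $\ell=(0,1)$. By \eqref{eq:sigma} and the bialternant formula, $\tau_S(g_pv^0)=\tau_S(v^0)(1+\lambda u_S)$. The $2^{n-1}-1$ nonempty even sets have integer sums $u_S$ between $3$ and $(n^2+n)/2$. So some value $c$ is attained at least $2^n/(n^2+n)$ times. Distinct even sets with the same sum are distant. Now apply Lemma \ref{lemma:commute} to $v^*=g_pv^0$ with $\lambda=-1/c$.

\para{Six points} Regard $(t_i,[v_i])$ as a point of $\P^1\times\P^1$, with coordinates $(z,y)$. For $|S|=2k$, the vanishing of $\tau_S$ says that the points indexed by $S$ lie on a curve of degree $k-1$ in $z$ and degree $1$ in $y$. This condition does not depend on the coordinate $z$. Consider the six points
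\[
(1,1),\quad(2,2),\quad(-1,1),\quad(-2,2),\quad(0,0),\quad(\infty,\infty).
\]
The curves $y=1$, $y=2$, $y=z$ and $y=-z$ show that $\tau_S$ vanishes for the four pairwise distant sets $\{1,3\}$, $\{2,4\}$, $\{1,2,5,6\}$ and $\{3,4,5,6\}$.

No other $\tau_S$ vanishes. This is clear for pairs. A $(1,1)$-curve through the points $\{1,3\}$ or $\{2,4\}$ is a union of a horizontal and a vertical line, and contains at most three of the points. This leaves the quadruples $\{1,4,5,6\}$ and $\{2,3,5,6\}$. In each, three of the points force the curve to be $y=z$, which misses the fourth. Finally, a $(2,1)$-curve has intersection number three with each of the curves $y=\pm z$. If it passed through all six points, it would contain both of them, which is impossible. By Lemma \ref{lemma:commute}, $\Pi_6$ contains $\Z^4$.

\para{Adding a point} We show that $\Pi_n\times\Z$ embeds in $\Pi_{n+1}$. Normalize $v_1=(0,1)$, $v_2=(1,0)$, $v_3=(1,1)$, and write $v_i=(1,y_i)$ for $i\ge4$. Let $W\subset U(t)$ be a compact deformation retract. For a point of $W$ and $\zeta\in S^1$, set $y_{n+1}=y_n+\epsilon\zeta$, and at first take $t_{n+1}=t_n$.

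If $\epsilon>0$ is small, then $\tau_S\ne0$ on $W\times S^1$ whenever $S$ does not contain both $n$ and $n+1$. Suppose $S$ contains both, and let $|S|=2k$. Any $\psi$ of degree less than $k$ with $\det(\psi(t_i),v_i)=0$ for $i\in S$ is then divisible by $z-t_n$. The quotient must vanish, because $\tau_{S\setminus\{n,n+1\}}\ne0$. So $\tau_S\ne0$ in this case too.

By compactness, these inequalities persist for $t_{n+1}\neq t_n$ sufficiently close to $t_n$. We obtain a map $W\times S^1\to U(t_1,\dots,t_{n+1})$. On fundamental groups it has a left inverse, given by forgetting the last point and by the winding number of $y_{n+1}-y_n$.

By induction, $\Pi_n$ contains $\Z^{n-2}$ for all $n\ge6$. As $U(t)$ is smooth and affine of dimension $n-3$, it has the homotopy type of a CW complex of dimension at most $n-3$. If it were aspherical, $\Pi_n$ would have cohomological dimension at most $n-3$, and could not contain $\Z^{n-2}$.
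\end{proof}

\end{document}
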